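\documentclass[12pt,letterpaper]{article}
\usepackage{fullpage,amsthm,amsmath,amssymb,times,hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newtheorem{problem}{Problem}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\la}{\lambda}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\bb}{\bar b}
\newcommand{\oO}{\mathsf{O}}
\newcommand{\oA}{\mathsf{A}}
\newcommand{\oB}{\mathsf{B}}
\newcommand{\oC}{\mathsf{C}}
\newcommand{\apex}{\textsf{APEX}}

\title{Equalizing externalities beyond one-sided assignment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Braverman showed that in one-sided assignment the players' utilities can always be rescaled so that, under the VCG mechanism, every player either spends exactly her token budget or receives a favorite item. We ask whether such an equilibrium exists for other outcome spaces.

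We prove that it exists, for all budgets, unless the preferences contain an ordinal obstruction that we call a deadlock. This extends Braverman's theorem to the allocation of bundles under submodular or strictly increasing valuations, and to approval preferences over any finite set of outcomes. A separate argument covers all elections with three alternatives.

The statement for all outcome spaces is false, and we find where it breaks in four parameters. It holds for two players and fails for three. It holds for three outcomes and fails for four. It holds for two utility levels and fails for three. It holds for submodular valuations and fails for XOS valuations. Deciding whether an equilibrium exists is {\sf NP}-hard. On the other hand, the statement becomes true for every finite outcome space if VCG payments are replaced with minimum-revenue core payments. In one-sided assignment the two coincide.
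\end{abstract}

\newpage
\subsection*{Overview and summary of results}

\paragraph{Motivation.} The \apex{} framework of Braverman \cite{Bra21} turns an optimization procedure into a mechanism without money. Each player $i$ submits a utility function $u_i$ and a weight $\la_i$. The mechanism maximizes $\sum_i\la_iu_i$ and charges VCG payments in tokens. The intended resting point is a vector of weights, together with a lottery over optimal outcomes, at which each player either spends exactly her budget or gets everything she wants. We call this a {\em VCG equilibrium}. With equal budgets, all players who want more impose the same externality on the rest.

The framework applies to any outcome space, but exact existence is proved in \cite[Theorem 5]{Bra21} only for assigning $n$ items to $n$ players. There it strengthens the theorem of Hylland and Zeckhauser \cite{HZ79}. Conditions for existence in general are the subject of \cite[Problem 1]{Bra21}.

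\paragraph{Main ingredients.} We use three tools: (1) a fixed point in the bargaining powers of a Nash bargaining problem, which gives an equilibrium in which each player's surplus is capped; (2) an analysis of what happens as the cap is lifted; and (3) a correspondence between equilibria and kernels of directed graphs.

\paragraph{General results.} Informally, a {\em deadlock} is a state that is nobody's worst, and in which some group of players blocks each of its own members' wishes at least twice over. No single member is then pivotal, so no member pays. The precise statement is Definition~\ref{def:dead}.

\medskip\noindent{\bf Theorem~\ref{thm:main}.} {\em [restated]~ Every problem without a deadlock has a VCG equilibrium, for all budgets.}
\medskip

There is no deadlock if a dissatisfied player can always be helped at the expense of at most one other player. This covers one-sided assignment, so Theorem~\ref{thm:main} contains the theorem of \cite{Bra21}. It also covers the allocation of bundles under monotone submodular valuations, where market-clearing item prices need not exist.

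\paragraph{The limits of existence.} One would like to remove the hypothesis altogether. This is impossible.

\medskip\noindent{\bf Theorem~\ref{thm:table}.} {\em [restated]~ Each condition in the middle column, on its own, guarantees a VCG equilibrium for all budgets. For each entry in the right column there is a problem with unit budgets and no VCG equilibrium.}
\begin{center}
\begin{tabular}{l|c|c}
 & always exists & may fail\\\hline
number of players & at most $2$ & $3$\\
number of outcomes & at most $3$ & $4$\\
utility levels per player & at most $2$ & $3$\\
monotone valuations over bundles & submodular & XOS
\end{tabular}
\end{center}
{\em Deciding whether a problem, given by its table of utilities, has a VCG equilibrium is {\sf NP}-hard.}

\paragraph{An extension with no hypothesis.} In one-sided assignment, VCG payments are also the smallest payments in the core. With that reading, the theorem of \cite{Bra21} does extend to every problem.

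\medskip\noindent{\bf Theorem~\ref{thm:core}.} {\em [informal, restated]~ For every problem, all budgets, and every continuous core-selecting payment rule, there are weights and an optimal lottery at which each player spends exactly her budget or receives only favorite outcomes.}
\medskip

One application proposed in \cite{Bra21} remains undecided: we do not know whether two-sided matching with general cardinal utilities always has a VCG equilibrium.

\section{Introduction}

\subsection{Why assignment is special}

It is natural to look for an equilibrium by raising the weights of players who underspend and lowering the weights of those who overspend. A fixed-point theorem applies once the weights are capped. The difficulty is to show that the cap does not matter.

In the assignment problem, a player with a huge weight who misses her favorite item drives up the price of that item. Its holder then exceeds her budget. So the cap only affects players who have nothing left to gain, and this is how the proof in \cite{Bra21} concludes.

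For other outcome spaces, a player's wish may be blocked by two others, either of whom could block it alone. VCG charges neither of them. Weights can then grow without bound while payments stay at zero. Theorem~\ref{thm:main} isolates the preference patterns that permit this. The counterexamples arrange such patterns in an odd cycle, so that no choice of finite weights is stable.

\subsection{Related works}

\paragraph{Pseudo-markets.} The model of \cite{HZ79} has been extended to gross substitutes \cite{GPZ19} and to constrained allocation \cite{EMZ21}. General collective choice and combinatorial assignment can be handled with personalized Lindahl prices \cite{GP20,EEV26}. The prices in these works are not required to be VCG payments. Recent work on the Hylland--Zeckhauser (HZ) equilibrium itself concerns computation: approximation is {\sf PPAD}-hard \cite{CCPY22,BLXZ26}, and the exact problem is {\sf FIXP}-complete \cite{LTY26}. These are search problems that always have a solution, whereas our hardness result is about existence. Equalizing externalities in public decisions is studied in \cite{IPW19} for quadratic utilities.

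\paragraph{Pacing.} A VCG equilibrium resembles a pacing equilibrium \cite{CKSS22,AK26}. In pacing, money has value and the multipliers are capped at $1$, so a bidder at the cap may leave her budget unspent. Tokens have no value, so there is no such cap here. Corollary~\ref{cor:eps} below is the analogue of pacing existence, and our main results concern the removal of the cap.

\paragraph{Techniques.} Taking a fixed point over welfare weights goes back to Negishi \cite{Neg60}. Perturbing the budgets of an Eisenberg--Gale program until they agree with its dual variables appears in \cite{JPQY21}, and weighted Nash bargaining is central to \cite{GP20}. Lemma~\ref{lem:fix} follows these ideas. Our encoding of public outcomes by private items in Section~\ref{sec:xos} is similar to the pairwise issue expansion of \cite{GGP18}.

\section{VCG equilibria}

\subsection{Setup}

A {\em problem} consists of a finite set $\cX$ of outcomes and $n$ players with utilities $u_i:\cX\to\RR$. Utilities extend to lotteries by taking expectations. Player $i$ has a budget $b_i>0$, and $\bb:=\sum_i b_i$. She is {\em satiated} by a lottery $x$ if $u_i(x)=\max_y u_i(y)$.

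Given weights $\la\ge0$, denote
$$
w(y):=\sum_j\la_ju_j(y),\qquad w_{-i}(y):=\sum_{j\ne i}\la_ju_j(y),\qquad W(\la):=\max_{y\in\cX}w(y).
$$
The {\em slack} of an outcome is $s(y):=W(\la)-w(y)$. An outcome is {\em optimal} if its slack is zero, and a lottery is optimal if it is supported on optimal outcomes. For an optimal lottery $x$, the expected VCG payment of player $i$ is
\begin{equation}\label{eq:pay}
p_i:=\max_{y\in\cX}w_{-i}(y)-w_{-i}(x)=\max_{y\in\cX}\Big[\la_i\big(u_i(x)-u_i(y)\big)-s(y)\Big].
\end{equation}
An outcome attaining the maximum is a {\em pivot} of $i$. If $p_i>0$, then every pivot of $i$ is strictly worse for her than $x$. In particular, a player who receives only her worst outcomes pays nothing.

\begin{definition}\label{def:eq}
A {\em VCG equilibrium} is a vector $\la\in\RR^n_{>0}$ and an optimal lottery $x$ such that $p_i\le b_i$ for every player $i$, and $p_i=b_i$ for every player who is not satiated.
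\end{definition}

Since the weights are positive, $x$ is ex-ante Pareto efficient. Existence is unaffected by shifting a utility function or scaling it by a positive factor. A player with constant utility affects nobody and can be dropped. Except in the counterexamples, we therefore assume that
$$
\min_y u_i(y)=0\quad\text{and}\quad\max_y u_i(y)=1\qquad\text{for all }i.
$$
Existence also depends only on the set of Pareto-undominated utility vectors. Indeed, optimal outcomes are undominated, and the maxima of $w$, $w_{-i}$ and $u_i$ are attained at undominated outcomes.

We will use the following bound twice.

\begin{claim}\label{cl:tie}
Suppose $x$ is optimal and $p_i\le b_i$ for all $i$. Then $\la_i|u_i(y)-u_i(y')|\le\bb$ for every player $i$ and all optimal outcomes $y,y'$.
\end{claim}
\begin{proof}
For an optimal $y$, the numbers $\la_i(u_i(x)-u_i(y))$ sum to zero, and by \eqref{eq:pay} the $i$-th of them is at most $b_i$. So it lies in $[b_i-\bb,\,b_i]$, an interval of length $\bb$.
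\end{proof}

\paragraph{Relation to regret.} Run \apex{} on the space of lotteries, with exact optimization and no regularizer. Let the players bid $\la$ in every round, let ties be broken in favor of $x$, and suppose $p_i\le b_i$. Whatever player $i$ reports instead, she obtains some lottery $y$ at the price $q_i(y):=\max w_{-i}-w_{-i}(y)$. Optimality of $x$ gives $\la_iu_i(y)-q_i(y)\le\la_iu_i(x)-p_i$. Hence
\begin{equation}\label{eq:regret}
q_i(y)\le b_i\quad\Longrightarrow\quad u_i(y)-u_i(x)\le (b_i-p_i)/\la_i .
\end{equation}
This bounds her {\em strong regret} per round, which is her gain from the best randomized bidding strategy that respects the budget in expectation \cite[Definition 3]{Bra21}. Conversely, an unsatiated player with $p_i<b_i$ gains by making a very large bid with a small probability. Thus VCG equilibria are exactly the executions with constant positive bids and zero strong regret.

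\subsection{A fixed point with capped surplus}

We begin with a standard fact about Nash bargaining. It follows from strict concavity, the maximum theorem, and the first-order condition.

\begin{claim}\label{cl:nash}
Let $u_1,\ldots,u_n$ be non-negative functions on a finite set, none identically zero, and let $\be\in\RR_{>0}^n$. All lotteries $x$ maximizing $\sum_i\be_i\log u_i(x)$ have the same utility vector, which is positive and continuous in $\be$. For $\la_i:=\be_i/u_i(x)$, every outcome $y$ satisfies $\sum_i\la_iu_i(y)\le\sum_i\be_i$, with equality on the support of $x$.
\end{claim}

It is convenient to describe payments by the surplus that they leave. A {\em surplus rule} is a continuous map $\pi:\RR^n_{>0}\to\RR^n_{\ge0}$. At an optimal lottery $x$ it charges $p_i=\la_iu_i(x)-\pi_i(\la)$. Write $\la^{-T}$ for $\la$ with the coordinates in $T$ set to zero. The VCG payments \eqref{eq:pay} come from the rule $\pi_i(\la)=W(\la)-W(\la^{-\{i\}})$.

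\begin{lemma}\label{lem:fix}
For every surplus rule and every $R>0$, there are weights $\la>0$ and an optimal lottery $x$ such that for every player $i$:
\begin{enumerate}
\item $p_i\le b_i$, and if $p_i<b_i$ then $\la_i>R$;
\item $u_i(x)>0$ and $\la_i\le\bb+nR$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\be$ in the box $\prod_i[b_i,b_i+R]$, let $\la(\be)$ be the weights from Claim~\ref{cl:nash}. The map
$$
\be\ \longmapsto\ \Big(b_i+\min\big\{\pi_i(\la(\be)),\,R\big\}\Big)_{i=1}^n
$$
is continuous and sends the box to itself. Let $\be$ be a fixed point, given by Brouwer's theorem. Let $\la=\la(\be)$, and let $x$ be a corresponding lottery. By Claim~\ref{cl:nash}, $x$ is optimal, $u_i(x)>0$, and
$$
\la_iu_i(x)=b_i+\min\{\pi_i(\la),R\}.
$$
So $p_i=b_i$ if $\pi_i(\la)\le R$. Otherwise $p_i<b_i$ and $\la_i\ge\la_iu_i(x)=b_i+R$. Finally, a favorite outcome of $i$ shows that $\la_i\le W(\la)=\sum_j\be_j\le\bb+nR$.
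\end{proof}

Taking $R=\max_ib_i/\ve$ and applying \eqref{eq:regret} shows that approximate equilibria always exist.

\begin{cor}\label{cor:eps}
For every problem and every $\ve>0$, there is an execution with constant bids and a Pareto efficient outcome in which each player has strong regret at most $\ve$ per round.
\end{cor}

\subsection{All problems without a deadlock admit a VCG equilibrium}

\begin{definition}\label{def:dead}
A {\em deadlock} is a set $H$ of players and a non-empty set $F\subseteq\cX$ with the following properties.
\begin{enumerate}
\item[(D1)] Every $i\in H$ has the same utility, denoted $u_i(F)$, for all outcomes in $F$. For some $i\in H$ this utility is not her maximum.
\item[(D2)] If an outcome $y$ has $u_i(y)>u_i(F)$ for some $i\in H$, then $u_j(y)<u_j(F)$ for at least two players $j\in H$.
\item[(D3)] There is no player, inside or outside $H$, for whom all outcomes in $F$ are worst outcomes.
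\end{enumerate}
\end{definition}

The definition refers only to how the players rank pure outcomes.

\begin{thm}\label{thm:main}
Every problem without a deadlock has a VCG equilibrium, for all budgets.
\end{thm}
\begin{proof}
Suppose there is no equilibrium. Apply Lemma~\ref{lem:fix} to the VCG rule with $R=1,2,\ldots$, obtaining pairs $(\la^R,x^R)$. In each pair some unsatiated player pays less than her budget, so her weight exceeds $R$. Pass to a subsequence along which this is the same player $i_0$, the lotteries have the same support $F$, and the bounded vectors $\la^R/R$ converge to some $\mu$. Let $H:=\{i:\mu_i>0\}$, and note that $i_0\in H$. We show that $(H,F)$ is a deadlock.

For $i\in H$ we have $\la_i^R\to\infty$, so by Claim~\ref{cl:tie} the function $u_i$ is constant on $F$. Thus $u_i(x^R)=u_i(F)$. Since $i_0$ is not satiated, (D1) holds.

Fix an outcome $y$. Optimality of $x^R$ gives $w(y)-w(x^R)\le0$, and \eqref{eq:pay} gives $w_{-j}(y)-w_{-j}(x^R)\le b_j$. Divide by $R$ and take the limit. With $a_i:=\mu_i(u_i(y)-u_i(F))$ for $i\in H$, we get
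$$
\sum_{i\in H}a_i\le0\qquad\text{and}\qquad\sum_{i\in H\setminus\{j\}}a_i\le0\quad\text{for every }j\in H.
$$
Suppose some $a_i$ is positive. By the first inequality some $a_j$ is negative, and by the second so is another. This is (D2).

Lastly, $u_i(x^R)>0$ for every player, which gives (D3).
\end{proof}

\section{Applications}

\subsection{Allocation}

A problem has the {\em exchange property} if, for every outcome $y$ and every player $i$ not satiated by $y$, some outcome is better than $y$ for $i$ and worse than $y$ for at most one player. In that case (D1) and (D2) cannot both hold.

In a {\em bundle allocation} problem, an outcome is a partition of a finite set of items among the players, and $u_i$ is the value $v_i(S_i)$ of the bundle of player $i$. All valuations are assumed to be monotone.

\begin{cor}\label{cor:alloc}
A VCG equilibrium exists, for all budgets, in each of the following settings:
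\begin{enumerate}
\item any problem with at most two players;
\item one-sided assignment of $n$ items to $n$ players;
\item bundle allocation in which each valuation is submodular or strictly increasing.
\end{enumerate}
\end{cor}
\begin{proof}
We check the exchange property. In the first setting it is immediate. In the second, player $i$ swaps with the holder of an item that she prefers. In the third, an unsatiated player has a positive marginal value for some single item. This is clear for strictly increasing valuations. For submodular ones, the marginal value of all the missing items together is at most the sum of their individual marginal values. Moving that item to her hurts only its holder.
\end{proof}

\paragraph{Recovering the HZ equilibrium.} In one-sided assignment there are VCG item prices $C_j\ge0$ with the following property \cite{Leo83}. In every optimal assignment, player $i$ receives an item $j$ maximizing $\la_iu_{ij}-C_j$, and pays $C_j$. Let $x_{ij}$ be the probability that $i$ receives $j$ in a VCG equilibrium with unit budgets. Then $\sum_jC_jx_{ij}=p_i\le1$, and every permutation supported by the matrix $(x_{ij})$ is optimal. For a distribution $y$ on items with $\sum_jC_jy_j\le1$,
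$$
\la_i\sum_ju_{ij}(y_j-x_{ij})\le\sum_jC_jy_j-p_i\le1-p_i .
$$
Either $p_i=1$ or $i$ is satiated, so $y$ is no better for her. This is \cite[Theorem 5]{Bra21}.

\subsection{Voting}

The exchange property typically fails for public decisions. Here condition (D3) is the useful one.

\begin{cor}\label{cor:vote}
A VCG equilibrium exists, for all budgets, in each of the following settings:
\begin{enumerate}
\item each utility function takes at most two values;
\item no player is indifferent between two outcomes, and each outcome is the last choice of some player.
\end{enumerate}
\end{cor}
\begin{proof}
In the first setting, the unsatiated player in (D1) has only worst outcomes in $F$. In the second, (D1) forces $F$ to be a single outcome, which is somebody's worst. Either way (D3) fails.
\end{proof}

The first setting includes approval voting, single-minded bidders, and two-sided matching with $0/1$ utilities.

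Deadlocks can occur with three outcomes, for instance when one outcome is a compromise between two camps. An equilibrium exists nevertheless.

\begin{thm}\label{thm:three}
Every problem with at most three outcomes has a VCG equilibrium, for all budgets.
\end{thm}

The idea is to start from the Nash bargaining solution and raise the slack of an unused outcome, while keeping the other two outcomes in balance. We stop at the {\em last} value of the slack that the resulting weights can sustain.

\begin{proof}
Two outcomes are covered by Corollary~\ref{cor:vote}. So we may assume that there are three outcomes $\oA,\oB,\oC$, none of which weakly dominates another. Let $x^*$ maximize $\sum_ib_i\log u_i(x)$. If $x^*$ has full support, put $\la_i=b_i/u_i(x^*)$. By Claim~\ref{cl:nash} all slacks are zero, so \eqref{eq:pay} gives $p_i=b_i$ and we are done. Assume from now on that $x^*$ does not use $\oC$.

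\paragraph{A two-parameter family of weights.} Denote
$$
x_t:=(1-t)\oA+t\oB,\qquad\de_i:=u_i(\oB)-u_i(\oA),\qquad m_i:=\min\{u_i(\oA),u_i(\oB)\}.
$$
A player with $\de_i=0$ has $u_i(x_t)=u_i(x^*)>0$. So $\oC$ is her worst outcome, and every $x_t$ satiates her. For $t\in[0,1]$ and $r\ge0$, define $\la_i(t,r)\in(0,\infty]$ by
\begin{equation}\label{eq:weights}
\frac1{\la_i(t,r)}:=\max\left\{\frac{u_i(x_t)-m_i}{b_i},\ \frac{u_i(x_t)-u_i(\oC)}{b_i+r}\right\}.
\end{equation}
The weight can be infinite only if $t=0$ and $\de_i>0$, or $t=1$ and $\de_i<0$. Thus
$$
D(t,r):=\sum_i\la_i(t,r)\,\de_i
$$
is a continuous function into $[-\infty,\infty]$, and it is strictly decreasing in $t$. Let $t(r)$ be $0$ if $D(0,r)\le0$, be $1$ if $D(1,r)\ge0$, and be the unique zero of $D(\cdot,r)$ otherwise. The function $t(r)$ is continuous, and the weights $\la_i(t(r),r)$ are finite. Hence
$$
E(r):=\sum_i\la_i(t(r),r)\big(u_i(x_{t(r)})-u_i(\oC)\big)-r
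$$
is continuous.

At $r=0$ we have $\la_i=b_i/u_i(x_t)$, so $D(t,0)$ is the derivative of $\sum_ib_i\log u_i(x_t)$. Therefore $x_{t(0)}=x^*$, and Claim~\ref{cl:nash} gives $E(0)\ge0$.

Suppose that $D(t(r),r)=0$ and $E(r)\ge0$, and write $t=t(r)$. Then $\oA$ and $\oB$ are optimal, and $\oC$ has slack $r+E(r)$. By \eqref{eq:pay}, the payments at $x_t$ are
$$
p_i=\max\Big\{\la_i\big(u_i(x_t)-m_i\big),\ \la_i\big(u_i(x_t)-u_i(\oC)\big)-r-E(r)\Big\}.
$$
By \eqref{eq:weights}, $p_i\le b_i$. Equality holds if $E(r)=0$, and also if the first entry attains the maximum in \eqref{eq:weights}.

\paragraph{Case 1: $E(r)\ge0$ for arbitrarily large $r$.} Let $b^+$ and $b^-$ be the total budgets of the players with $\de_i>0$ and with $\de_i<0$. Both are positive. Put $\tau:=b^+/(b^++b^-)$. For $t=\tau$ and large $r$, the first entry attains the maximum in \eqref{eq:weights} for every player with $\de_i\neq0$. Then $D(\tau,r)=b^+/\tau-b^-/(1-\tau)=0$, so $t(r)=\tau$. Choose such an $r$ with $E(r)\ge0$. Players with $\de_i\ne0$ pay exactly their budgets, and the others are satiated. This is an equilibrium.

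\paragraph{Case 2: there is a largest $\bar r$ with $E(\bar r)\ge0$.} Then $E(\bar r)=0$, and $E$ is negative to the right of $\bar r$. If $D(t(\bar r),\bar r)=0$, we have an equilibrium. Otherwise, by the symmetry between $\oA$ and $\oB$, we may assume that $t(\bar r)=0$ and $D(0,\bar r)<0$. Then for all $r$ near $\bar r$ we have $t(r)=0$ and
$$
E(r)=\sum_i\la_i(0,r)\big(u_i(\oA)-u_i(\oC)\big)-r .
$$
Terms with $u_i(\oA)\le u_i(\oC)$ do not depend on $r$, and the other terms of the sum are non-decreasing in $r$. Take a player with $\de_i>0$. Her first entry in \eqref{eq:weights} is zero and her weight is finite, so her term equals $b_i+r$. Thus $E$ is non-decreasing near $\bar r$, a contradiction.
\end{proof}

\section{Not all problems admit a VCG equilibrium}

In this section all budgets equal $1$, and we do not normalize utilities to $[0,1]$.

\subsection{Equilibria and kernels}

A {\em kernel} of a directed graph is a set $K$ of vertices such that no arc joins two vertices of $K$, and every vertex outside $K$ has an arc into $K$. The directed triangle has no kernel. Deciding whether a loopless directed graph has a kernel is {\sf NP}-complete \cite{Chv73}.

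Let $G$ be a non-empty loopless directed graph in which every vertex has an incoming arc. We define a problem $P(G)$. Each vertex $v$ contributes two identical players, with utility $u_v$. Let $n$ be the total number of players and let $M:=4n$. The outcomes are a status quo $\oO$ and a proposal $\oA_z$ for each vertex $z$. Set $u_v(\oO):=0$ and
$$
u_v(\oA_z):=\begin{cases}1&\text{if }z=v,\\-M&\text{if $v\to z$ is an arc},\\0&\text{otherwise.}\end{cases}
$$

\begin{thm}\label{thm:kernel}
$P(G)$ has a VCG equilibrium if and only if $G$ has a kernel.
\end{thm}
\begin{proof}
{\bf From an equilibrium to a kernel.} Let $(\la,x)$ be an equilibrium. We cannot have $x=\oA_z$, since the players at a vertex $v\to z$ would receive their worst outcome, pay nothing, and be unsatiated. So nobody is satiated and everybody pays $1$. By \eqref{eq:pay}, all weights are at least $1/(M+1)$.

Hold $x$ and the slacks fixed. The right side of \eqref{eq:pay} is then a convex function of $\la_i$ that vanishes at $0$, so it takes the value $1$ at most once. Hence the two players at $v$ have the same weight, which we denote by $\la_v$.

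Let $K$ be the set of vertices $z$ such that $\oA_z$ is in the support of $x$. For $z\in K$ the support contains another outcome, so Claim~\ref{cl:tie} gives
\begin{equation}\label{eq:Kbound}
\la_z\le n\qquad\text{for all }z\in K.
\end{equation}

Suppose $v\to z$ with $v,z\in K$. Claim~\ref{cl:tie}, applied to $\oA_v$ and $\oA_z$, gives $(M+1)\la_v\le n$. On the other hand, take an arc $v'\to v$. Since $w(\oA_v)\ge w(\oO)=0$, we have $\la_v\ge M\la_{v'}\ge M/(M+1)$. Together these give $M\le n$, which is false. So no arc joins two vertices of $K$.

Now let $i$ be a player at a vertex $v\notin K$. Then $u_v(x)\le0$. Her pivot is worse for her than $x$, so it is some $\oA_z$ with $v\to z$. Moreover, $w_{-i}(x)=W(\la)-\la_vu_v(x)\ge0$. Since $w_{-i}$ still counts the other player at $v$,
\begin{equation}\label{eq:ascent}
1=p_i\le w_{-i}(\oA_z)\le2\la_z-M\la_v .
\end{equation}
Suppose that some $v_0\notin K$ has no arc into $K$. Applying \eqref{eq:ascent} gives a vertex $v_1\notin K$ with $\la_{v_1}>1/2$. Applying it again gives a vertex $v_2$ with $\la_{v_2}>M/4=n$. By \eqref{eq:Kbound}, a vertex of weight greater than $n$ is outside $K$, so \eqref{eq:ascent} gives a vertex of still larger weight. This cannot go on forever. Hence $K$ is a kernel.

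\medskip\noindent
{\bf From a kernel to an equilibrium.} Let $K$ be a kernel, and let $F:=\{\oO\}\cup\{\oA_z:z\in K\}$. On $F$, define $\tilde u_v:=u_v-\min_Fu_v$. For $v\in K$ this function takes the values $0$ and $1$. For $v\notin K$ it takes the values $0$ and $M$, and $\tilde u_v(\oO)=M$. Let $x$ maximize $\sum_v\log\tilde u_v(x)$ over lotteries on $F$, and give both players at $v$ the weight $\la_v:=1/\tilde u_v(x)\ge1/M$.

By Claim~\ref{cl:nash}, $x$ maximizes $w$ over $F$, and $\sum_v2\la_v\tilde u_v(\oO)\le n$. So $2\la_v\le n/M=1/4$ for $v\notin K$. Such a $v$ has an incoming arc, whose tail carries two players of weight at least $1/M$. Thus $w(\oA_v)$ and every $w_{-i}(\oA_v)$ are at most $1/4-1<0$. It follows that $x$ is optimal in $P(G)$ and that all pivots lie in $F$.

By \eqref{eq:pay}, a player at $v$ pays at most $\la_v\tilde u_v(x)=1$. Equality holds if $\tilde u_v$ vanishes at some outcome in the support of $x$. The support contains every $\oA_z$ with $z\in K$, because $\tilde u_z(x)>0$. This gives equality for $v\notin K$. For $v\in K$ it suffices to see that $x\neq\oA_v$. Take an arc $v'\to v$. Then $\tilde u_{v'}(\oA_v)=0$, while $\tilde u_{v'}(x)>0$.
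\end{proof}

The directed triangle gives the following problem with no equilibrium. Each row stands for two players.
$$
\begin{array}{c|rrrr}
&\oO&\oA_1&\oA_2&\oA_3\\\hline
u_1&0&1&-24&0\\
u_2&0&0&1&-24\\
u_3&0&-24&0&1
\end{array}
$$

\subsection{Three players}

The construction above uses duplicate players to block each proposal twice. With three players, the two opponents of a proposal must play that role themselves. A fifth outcome makes this possible.

\begin{thm}\label{thm:threeplayers}
The following problem has no VCG equilibrium.
$$
\begin{array}{c|rrrrr}
&\oO&\oA&\oA'&\oB&\oC\\\hline
u_1&0&4&12&-30&-9\\
u_2&0&-3&-9&4&-30\\
u_3&0&-30&-300&-3&4
\end{array}
$$
\end{thm}

The proof is a case analysis, given in Appendix~\ref{app:three}. Allowing zero weights would not help here or in Theorem~\ref{thm:kernel}, since both proofs begin by showing that every player pays $1$.

\subsection{XOS valuations}\label{sec:xos}

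A valuation is {\em XOS} if it is a maximum of non-negative additive functions. This class contains the monotone submodular valuations, and is the next class after them in the hierarchy of \cite{LLN06}.

\begin{claim}\label{cl:xos}
For every problem with $n\ge2$ players and $k\ge2$ outcomes, there is a bundle allocation problem with $n$ XOS valuations that has the same undominated utility vectors, up to scaling and shifting.
\end{claim}
\begin{proof}
Normalize the utilities to $[0,1]$. Create an item for each unordered pair $\{(i,y),(j,y')\}$ with $i\ne j$ and $y\ne y'$. Let $T_{i,y}$ be the set of the $q:=(n-1)(k-1)$ items that involve $(i,y)$. Define
$$
v_i(S):=\max_{y\in\cX}\ \Big(1+\frac{u_i(y)}q\Big)\,|S\cap T_{i,y}|.
$$
The term for $y$ equals $q+u_i(y)$ if $S\supseteq T_{i,y}$. Otherwise it is at most $(q-1)(1+1/q)<q$.

For a fixed $y$ the sets $T_{i,y}$ are disjoint, so some allocation gives every player $i$ at least $q+u_i(y)$. Conversely, $T_{i,y}$ meets $T_{j,y'}$ whenever $i\ne j$ and $y\neq y'$. So in any allocation, either at most one player holds a complete set $T_{i,y}$, or all the complete sets held have the same $y$. In both cases there is a $y$ such that $v_i(S_i)\le q+u_i(y)$ for all $i$.
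\end{proof}

We can now collect the thresholds.

\begin{thm}\label{thm:table}
A VCG equilibrium exists for all budgets if there are at most two players, or at most three outcomes, or at most two utility levels per player, or if the problem is a bundle allocation with submodular valuations. With unit budgets, it may fail to exist with three players, with four outcomes, with three utility levels, and with XOS valuations. Deciding existence from the table of utilities is {\sf NP}-hard.
\end{thm}
\begin{proof}
The positive statements are in Corollaries~\ref{cor:alloc} and~\ref{cor:vote} and Theorem~\ref{thm:three}. The directed triangle gives the example with four outcomes and three utility levels. Theorem~\ref{thm:threeplayers} gives the example with three players, and Claim~\ref{cl:xos} turns it into an XOS example.

For hardness, let $v$ be a vertex of $G$ with no incoming arc. Removing $v$ from a kernel of $G$ leaves a kernel of $G-v$. A kernel of $G-v$ extends to $G$, by adding $v$ if it has no arc into that kernel. So we may delete such vertices one at a time. If nothing remains then $G$ has a kernel, and otherwise Theorem~\ref{thm:kernel} applies.
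\end{proof}

\section{All problems admit an equilibrium with core payments}

In the counterexamples, two players can jointly impose a large externality while neither imposes any alone. The core charges for such joint externalities. Following \cite{DM08}, we call a surplus rule {\em core-selecting} if
\begin{equation}\label{eq:core}
\sum_{i\in T}\pi_i(\la)\le W(\la)-W(\la^{-T})\qquad\text{for every set $T$ of players.}
\end{equation}
In words, every group pays at least the loss that its presence causes to the others. Utilities are again normalized to $[0,1]$.

\begin{thm}\label{thm:core}
For every problem, all budgets, and every core-selecting surplus rule, there are weights $\la>0$ and an optimal lottery $x$ such that $0\le p_i\le b_i$ for all $i$, and $p_i=b_i$ for every unsatiated player.
\end{thm}
\begin{proof}
Let $\gamma$ be the smallest positive number of the form $1-u_i(y)$, and apply Lemma~\ref{lem:fix} with $R=\bb/\gamma$. Let $y$ be in the support of $x$. Taking $T=\{i\}$ in \eqref{eq:core} gives
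$$
\pi_i\le W(\la)-w_{-i}(y)=\la_iu_i(y).
$$
Averaging over $y$ shows that $p_i\ge0$. Taking $T$ to be all players but $i$ gives $\sum_{j\ne i}\pi_j\le W(\la)-\la_i$. Since $W(\la)=\sum_j(\pi_j+p_j)$, we get
$$
\la_i\le\pi_i+\sum_jp_j\le\la_iu_i(y)+\bb .
$$
If $p_i<b_i$, then $\la_i>R$, so $1-u_i(y)<\gamma$ and hence $u_i(y)=1$. Thus $i$ is satiated.
\end{proof}

We give two examples of such rules. Their continuity follows from a standard fact \cite{MS87}. For a linear program with a fixed matrix and objective, the set of optimal solutions is Lipschitz in the right-hand side, in the Hausdorff metric, wherever it is non-empty.

\paragraph{Minimum-revenue core payments.} Among the vectors $\pi\ge0$ satisfying \eqref{eq:core}, maximize $\sum_i\pi_i$, and break ties by Euclidean norm. This linear program is feasible and bounded, and its right-hand side is continuous in $\la$. So we obtain a core-selecting rule for every problem.

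By the case $T=\{i\}$ of \eqref{eq:core}, this rule equals VCG whenever the VCG surpluses satisfy \eqref{eq:core}. They do in one-sided assignment. There, the item prices give $W(\la)=\sum_i\pi_i+\sum_jC_j$ and $W(\la^{-T})\le\sum_{i\notin T}\pi_i+\sum_jC_j$. Thus Theorem~\ref{thm:core} also specializes to \cite[Theorem 5]{Bra21}. Where the rule differs from VCG, we make no claim about regret or truthfulness.

\paragraph{Smallest Walrasian prices.} Consider bundle allocation among $n\geq2$ players with gross substitutes valuations. The valuations $\la_iv_i$ have Walrasian item prices \cite{KC82}, and among these there is a coordinatewise smallest vector $C$ \cite{GS99}. Put $\pi_i:=\max_S(\la_iv_i(S)-C(S))$. Then $(\pi,C)$ is the unique minimizer of $\sum_jC_j$ subject to
$$
C\ge0,\qquad\pi_i+C(S)\ge\la_iv_i(S)\ \text{ for all }i,S,\qquad\sum_i\pi_i+\sum_jC_j\le W(\la).
$$
So $\pi$ is continuous in $\la$, and it satisfies \eqref{eq:core} by the same computation as for assignment. In an optimal allocation every player receives a bundle attaining $\pi_i$, so $p_i$ is the expected price of her bundle. By Theorem~\ref{thm:core} and the argument following Corollary~\ref{cor:alloc}, for suitable $\la$ each player receives her best affordable lottery over bundles at the prices $C$. The existence of a pseudo-market equilibrium in this setting is due to \cite{GPZ19}. We add that its prices can be taken to be the smallest Walrasian prices of the rescaled valuations.

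\section{Open problems}

Two-sided matching markets can have deadlocks, so Theorem~\ref{thm:main} does not cover all of them. Corollary~\ref{cor:eps} and Theorem~\ref{thm:core} do apply, and Corollary~\ref{cor:vote} handles $0/1$ utilities.

\begin{problem}
Does every two-sided matching market with cardinal utilities have a VCG equilibrium?
\end{problem}

The thresholds of Theorem~\ref{thm:table} are sharp one parameter at a time. Our smallest counterexamples have three players and five outcomes, or six players and four outcomes.

\begin{problem}
What is the smallest number of players in a problem with four outcomes and no VCG equilibrium?
\end{problem}

\appendix
\section{Proof of Theorem~\ref{thm:threeplayers}}\label{app:three}

Suppose that $(\la,x)$ is an equilibrium. The players' unique favorites are $\oA'$, $\oB$ and $\oC$, and each of these is the worst outcome of another player. So $x$ is none of these three outcomes. Nobody is satiated, and $p_1=p_2=p_3=1$.

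Since $w$ and all the $w_{-i}$ vanish at $\oO$, an optimal outcome has $w\ge0$ and a pivot of $i$ has $w_{-i}\ge0$. The values of $w_{-i}$ that can be positive are
\begin{align*}
w_{-1}(\oB)&=4\la_2-3\la_3,& w_{-1}(\oC)&=4\la_3-30\la_2,\\
w_{-2}(\oA)&=4\la_1-30\la_3,& w_{-2}(\oA')&=12\la_1-300\la_3,& w_{-2}(\oC)&=4\la_3-9\la_1,\\
w_{-3}(\oA)&=\sigma,& w_{-3}(\oA')&=3\sigma,& w_{-3}(\oB)&=4\la_2-30\la_1,
\end{align*}
where $\sigma:=4\la_1-3\la_2$.

\begin{claim}\label{cl:app}
Suppose that $\oO$ is optimal and $0\le t<1$. If $x=(1-t)\oO+t\oB$, then $\oB$ is not a pivot of player $3$. If $x=(1-t)\oO+t\oC$, then $\oC$ is not a pivot of player $1$.
\end{claim}
\begin{proof}
Suppose the first statement fails. Then
$$
(1-t)(4\la_2-30\la_1)=p_3=1=p_1\ge(1-t)(4\la_2-3\la_3),
$$
so $\la_1\le\la_3/10$. From $w(\oB)\le0$ we get $3\la_3\ge4\la_2-30\la_1\ge1$. Since $w_{-2}(x)\le0$, we have $p_2\ge4\la_3-9\la_1\ge3.1\,\la_3>1$, a contradiction.

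Suppose the second statement fails. Then
$$
(1-t)(4\la_3-30\la_2)=p_1=1=p_2\ge(1-t)(4\la_3-9\la_1),
$$
so $\la_2\le0.3\,\la_1$. From $w(\oC)\le0$ we get $9\la_1\ge4\la_3-30\la_2\ge1$. Since $w_{-3}(x)\le0$, we have $p_3\ge12\la_1-9\la_2\ge9.3\,\la_1>1$, a contradiction.
\end{proof}

\paragraph{The support contains neither $\oB$ nor $\oC$.} If $\oB$ is in the support, then $4\la_2\ge30\la_1+3\la_3$. This makes $\sigma$, $w(\oA)$, $w(\oA')$ and $w(\oC)$ negative. So the support is $\{\oO,\oB\}$, and $\oB$ is the only outcome with $w_{-3}>0$. This contradicts Claim~\ref{cl:app}.

If $\oC$ is in the support, then $4\la_3\ge9\la_1+30\la_2$. This makes $w_{-1}(\oB)$, $w(\oB)$, $w(\oA)$ and $w(\oA')$ negative. So the support is $\{\oO,\oC\}$, and $\oC$ is the only outcome with $w_{-1}>0$. Again this contradicts Claim~\ref{cl:app}.

\paragraph{The lottery is not $\oO$.} If $x=\oO$, then $\max w_{-i}=1$ for each $i$. By Claim~\ref{cl:app}, the pivot of player $3$ is $\oA'$ and the pivot of player $1$ is $\oB$. Thus $\sigma=1/3$ and $4\la_2=1+3\la_3$, which give $12\la_1=(13+27\la_3)/4$. From $w(\oA)=\sigma-30\la_3\le0$ we get $\la_3\ge1/90$. Therefore
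$$
w_{-2}(\oA)=\frac{13}{12}-\frac{111}4\la_3<1,\qquad
w_{-2}(\oA')=\frac{13}{4}-\frac{1173}4\la_3<0,\qquad
w_{-2}(\oC)=-\frac{39+17\la_3}{16}<0.
$$
So $p_2<1$, a contradiction.

\paragraph{The remaining lotteries.} The support now lies in $\{\oO,\oA,\oA'\}$ and contains $\oA$ or $\oA'$. We have $w(\oA)=\sigma-30\la_3$ and $w(\oA')=3\sigma-300\la_3$. One of them is non-negative, so $\sigma\ge30\la_3$. It follows that $w_{-3}(\oB)$ and $w_{-2}(\oC)$ are negative. Hence the pivot of player $3$ is $\oA'$. The pivot of player $2$ is worse for her than $x$, so it is $\oA$ or $\oA'$. The outcomes $\oO$ and $\oA'$ are not both optimal, since that would give $w(\oA)=70\la_3>0$. Two cases are left.

Suppose $x$ is supported on $\{\oA,\oA'\}$. Then $u_2(x)\le-3$ and $u_3(x)\le-30$, so
$$
p_1\ge w_{-1}(\oB)-w_{-1}(x)\ge7\la_2 .
$$
But \eqref{eq:pay} gives $p_2\le\la_2(u_2(x)+9)\le6\la_2$. This contradicts $p_1=p_2$.

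Suppose $x=(1-t)\oO+t\oA$ with $0<t<1$. Then $\sigma=30\la_3$ and $1=p_3=(3-t)\sigma$, so $1/90<\la_3<1/60$. From $1=p_1\ge4\la_2-3\la_3$ we get $\la_2<1/3$. The slack of $\oA'$ is $210\la_3>7/3$. By \eqref{eq:pay},
$$
p_2\le\max\{3\la_2,\ 9\la_2-7/3\}<1,
$$
a contradiction. \qed

\end{document}
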